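\documentclass[11pt,reqno]{amsart}
\usepackage[top=4cm,bottom=4cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools,mathrsfs}
\usepackage[UKenglish]{babel}
\usepackage{enumitem}
\setlist{itemsep=0pt,topsep=0.5em}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathscr{A}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Path}{\mathbb{P}}
\newcommand{\game}{\mathcal{G}}
\newcommand{\down}{{\downarrow}}
\newcommand{\cvr}{\prec}
\newcommand{\emb}{\rightarrowtail}
\newcommand{\IMP}{\Rrightarrow}
\newcommand{\EM}{\mathbf{EM}}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\ML}{\mathrm{ML}}
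\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lg}{\mathbb{L}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\htf}{ht}

\begin{document}
\title[Positive games and positive bisimulations]{Positive games and positive bisimulations: \\ a proof by gluing plays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abramsky, Laure and Reggio proved that, in suitable arboreal categories, Duplicator wins the positive game from $X$ to $Y$ exactly when there is a positive bisimulation from $X$ to $Y$.

We give a short proof of this theorem. The plays that follow a winning strategy form a tree, which indexes one diagram of paths in $X$ and another in $Y$; the bisimulation is the induced arrow between their colimits. The hypothesis that $X$ and $Y$ have a product turns out to be unnecessary. As an application, we derive in a uniform way the comonadic characterisations of the positive and existential fragments of bounded-rank, finite-variable and modal logic.
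\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Model-comparison games turn questions about the expressive power of a logic into questions about strategies. Game comonads \cite{ADW,AS} go one step further: the plays on a structure become a coalgebra, and strategies become arrows, or spans of arrows, between coalgebras. Arboreal categories \cite{AR} axiomatise this situation. Each object $X$ has a tree $\Path X$ of paths, games are played on these trees, and the back-and-forth game is matched by bisimilarity via open maps, in the style of \cite{JNW}.

Abramsky, Laure and Reggio \cite{ALR} brought logics without negation into this picture, by means of \emph{positive bisimulations}. Their main axiomatic result \cite[Theorem~8.6]{ALR} concerns an arboreal category in which $\Path$ is faithful, tree-indexed diagrams of paths have colimits, and paths are tree-connected. It states that, whenever $X\times Y$ exists, Duplicator wins the positive game from $X$ to $Y$ if, and only if, there is a positive bisimulation from $X$ to $Y$.

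\subsection{Positive games and trees of plays}
The substantial part of the theorem is the construction of a bisimulation from a strategy. In \cite{ALR}, the strategy is first converted into a strong back-and-forth system. The two projections of $X\times Y$ are then factorised, using the fact that $\Path$ is a fibration, which is established separately by Jakl and Reggio \cite{JR}. Two subobjects of the intermediate objects are defined as suprema of paths, their maps to $X$ and $Y$ are shown to be open, and the arrow between them is obtained from path-generation.

We work with the strategy directly. Each play that follows it ends in a path of $X$ and a path of $Y$, with an arrow from the former to the latter. Gluing the paths of each kind along the tree of plays produces two objects and an arrow between them, and this is already a positive bisimulation. The verification rests on one lemma, whose proof is a comparison of heights. Products, back-and-forth systems, suprema of subobjects and the fibration theorem are not used. As a result, the theorem holds for all pairs of objects.

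The ingredients have precedents. For Ehrenfeucht--Fra\"iss\'e games, the proof sketch of \cite[Proposition~5.5]{ALR} puts two relational structures on the set of plays; our construction carries this idea to the axiomatic level. Spans of open maps were built as colimits of paths, in another framework, by Dubut, Goubault and Goubault-Larrecq \cite{DGG}. Tree-connectedness is due to Jakl and Reggio \cite{JR}. Lemma~\ref{l:glue} below is an elementary part of what their fibration theorem expresses, and we claim no novelty for its statement. Our contribution is to apply it to the tree of plays, and to observe that it can then replace the entire construction above.

\subsection{Outline of the paper}
Section~\ref{s:prel} fixes terminology and Section~\ref{s:main} proves the theorem. Section~\ref{s:logic} deduces its logical counterpart \cite[Theorem~5.3]{ALR}, along with the corresponding result for existential fragments \cite[Theorem~4.1]{ALR}. No result of \cite{ALR} or \cite{JR} is used in the proofs.

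\section{Preliminaries}\label{s:prel}

\subsection{Trees}
A \emph{tree} is a poset with a least element, the \emph{root}, in which each set $\down t\coloneqq\{s\mid s\leq t\}$ is a finite chain. The \emph{height} of $t$ is $\htf(t)\coloneqq|\down t|-1$, and we write $s\cvr t$ if $t$ covers $s$. Comparable elements of the same height are equal.

A \emph{tree morphism} is a monotone map that preserves heights, and $\T$ is the resulting category. A tree morphism $u$ maps $\down t$ isomorphically onto $\down u(t)$; in particular, a bijective tree morphism is an isomorphism. We call $u$ a \emph{p-morphism} if
\[
u(s)\cvr x \ \Longrightarrow \ \text{there is $t$ such that $s\cvr t$ and $u(t)=x$}.
\]
By induction on heights, replacing $\cvr$ with $\leq$ gives an equivalent condition.

\subsection{Proper factorisation systems and paths}
Let $\A$ be a well-powered category with a proper factorisation system. Thus every arrow is, uniquely up to isomorphism, a \emph{quotient} followed by an \emph{embedding}. Embeddings, written $\emb$, are monic and closed under composition, and if $g\circ f$ is an embedding then so is $f$.

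Embeddings into $X$ are preordered by letting $m\leq n$ if $m$ factors through $n$, and $[m]$ denotes the equivalence class of $m$. The object $X$ is a \emph{path} if these classes form a finite chain. A \emph{path embedding} is an embedding whose domain is a path, and $\Path X$ is the poset of classes of path embeddings into $X$. We identify each element $m$ of $\Path X$ with a fixed representative $\dom m\emb X$. If $m\leq n$, there is a unique embedding $\dom m\emb\dom n$ over $X$, so we have a functor
\[
\dom\colon\Path X\to\A.
\]
For an arrow $f\colon X\to Y$ and $m\in\Path X$, let $\Path f(m)$ be the class of the embedding part of $f\circ m$. Note that if $f\circ m$ factors through an embedding $n$, then $\Path f(m)\leq[n]$.

\begin{definition}
An arrow $f\colon Z\to X$ is a \emph{pathwise embedding} if $f\circ p$ is an embedding for each path embedding $p$ into $Z$. It is \emph{open} if, for all path embeddings $i\colon P\emb Q$, $p\colon P\emb Z$ and $m\colon Q\emb X$ with $f\circ p=m\circ i$, there is a \emph{diagonal filler}, i.e.\ an arrow $d\colon Q\to Z$ with $d\circ i=p$ and $f\circ d=m$.
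\end{definition}

\subsection{Arboreal categories}
We shall not need the full list of axioms for arboreal categories, for which see \cite{AR}. They enter only through the following basic property, which every arboreal category enjoys \cite[Theorem~3.11]{AR}:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The assignments $X\mapsto\Path X$ and $f\mapsto\Path f$ define a functor $\Path\colon\A\to\T$.
\end{enumerate}
A \emph{tree diagram} is a functor from a tree to $\A$ that sends elements to paths and arrows to embeddings. Our two remaining assumptions are:
\begin{enumerate}[label=(A\arabic*),start=2]
\item\label{A2} The functor $\Path$ is faithful.
\item\label{A3} Every tree diagram $D\colon T\to\A$ has a colimit $(c_t\colon D(t)\to Z)_{t\in T}$, and paths are \emph{tree-connected}: for each arrow $p$ from a path to $Z$, there is a least $t\in T$ such that $p$ factors through $c_t$.
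\end{enumerate}
In \cite{ALR}, condition~\ref{A3} is imposed on all tree-indexed diagrams of paths, whether or not their arrows are embeddings. Hence every category as in \cite[Theorem~8.6]{ALR} satisfies \ref{A1}--\ref{A3}.

\section{Positive arboreal games and positive bisimulations}\label{s:main}

Throughout this section, $\A$ satisfies \ref{A1}--\ref{A3}. The next two definitions are those of \cite[\S8]{ALR}.

\begin{definition}
The \emph{positive game} $\game^+(X,Y)$ has as positions the pairs $(m,n)$ in $\Path X\times\Path Y$, and starts from the pair of roots. In each round, Spoiler replaces one of the two coordinates with an element covering it, and Duplicator must do the same with the other coordinate. A position $(m,n)$ is \emph{winning} if there is an arrow $\dom m\to\dom n$. A strategy for Duplicator is \emph{winning} if it always provides an answer and all positions it leads to, including the initial one, are winning.
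\end{definition}

\begin{definition}
A \emph{positive bisimulation} from $X$ to $Y$ consists of arrows
\[
X\xleftarrow{\ f\ }Z_1\xrightarrow{\ h\ }Z_2\xrightarrow{\ g\ }Y
\]
where $f$ and $g$ are open pathwise embeddings and $\Path h$ is an isomorphism.
\end{definition}

We can now state the main result. Item~\ref{i:tree} merely restates item~\ref{i:game}, in the form in which we shall use it.

\begin{theorem}\label{t:main}
For any objects $X,Y$ of $\A$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item\label{i:game} Duplicator has a winning strategy in $\game^+(X,Y)$.
\item\label{i:tree} There are a tree $T$ and p-morphisms $u\colon T\to\Path X$ and $v\colon T\to\Path Y$ such that, for each $t\in T$, there is an arrow $\dom u(t)\to\dom v(t)$.
\item\label{i:bisim} There is a positive bisimulation from $X$ to $Y$.
\end{enumerate}
\end{theorem}

\subsection{Gluing paths}
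Openness can be read off the tree of paths. This is known \cite[Proposition~4.2]{AR}, but we include the argument.

\begin{lemma}\label{l:open}
A pathwise embedding $f\colon Z\to X$ is open if, and only if, $\Path f$ is a p-morphism.
\end{lemma}

\begin{proof}
We have $\Path f[p]=[f\circ p]$, so $\Path f[p]\leq[m]$ means that $f\circ p=m\circ i$ for some embedding $i$. A diagonal filler $d$ for this square is an embedding because $f\circ d=m$, and it satisfies $[p]\leq[d]$ and $\Path f[d]=[m]$. Conversely, suppose $[d]$ has these two properties. Choose its representative so that $f\circ d=m$, and write $p=d\circ j$. Then $m\circ j=f\circ p=m\circ i$, so $j=i$ and $d$ is a diagonal filler.
\end{proof}

The next lemma says that gluing paths of $X$ along a tree yields an object with exactly that tree of paths.

\begin{lemma}\label{l:glue}
Let $u\colon T\to\Path X$ be a tree morphism, let $(c_t\colon\dom u(t)\to Z)_{t\in T}$ be a colimit of the tree diagram ${\dom}\circ u$, and let $f\colon Z\to X$ be the arrow such that $f\circ c_t=u(t)$ for all $t$. Then $f$ is a pathwise embedding, and
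\[
c\colon T\to\Path Z,\quad t\mapsto[c_t]
\]
is an isomorphism satisfying $\Path f\circ c=u$.
\end{lemma}

\begin{proof}
Since $f\circ c_t=u(t)$ is an embedding, so is $c_t$, and $\Path f\circ c=u$. The map $c$ is monotone because the $c_t$ form a cocone, and it preserves heights because $u$ and $\Path f$ do. Thus $c$ is a tree morphism.

Let $p\in\Path Z$. By~\ref{A3}, there is a least $r\in T$ with $p\leq c(r)$. As $c$ maps $\down r$ onto $\down c(r)$, we have $p=c(t)$ for some $t$. Any such $t$ satisfies $r\leq t$ by the choice of $r$, and $\htf(t)=\htf(p)\leq\htf(r)$; hence $t=r$. So $c$ is bijective, and therefore an isomorphism.

In particular, every path embedding into $Z$ is equivalent to some $c_t$. Since $f\circ c_t$ is an embedding, $f$ is a pathwise embedding.
\end{proof}

\subsection{Positive bisimulations}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\ref{i:game} $\Rightarrow$ \ref{i:tree}
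Let $T$ be the tree of finite plays (sequences of complete rounds) that follow a given winning strategy, ordered by prefix. Let $(u(t),v(t))$ be the position reached by $t$; this position is winning. Each round moves both coordinates to a cover, so $u$ and $v$ are tree morphisms. They are p-morphisms because Spoiler may choose any cover on either side, and the strategy answers.

\ref{i:tree} $\Rightarrow$ \ref{i:game}
Duplicator keeps track of a node $t\in T$, initially the root, such that the current position is $(u(t),v(t))$. As $u$ and $v$ are p-morphisms, any move by Spoiler is $u(t')$ or $v(t')$ for some $t'$ covering $t$. Duplicator answers with the other one and passes to $t'$.

\ref{i:tree} $\Rightarrow$ \ref{i:bisim}
Choose arrows $\lambda_t\colon\dom u(t)\to\dom v(t)$. There is at most one tree morphism between two finite chains, so by~\ref{A2} parallel arrows between paths are equal. Hence $\lambda$ is a natural transformation ${\dom}\circ u\Rightarrow{\dom}\circ v$. Apply Lemma~\ref{l:glue} to $u$ and to $v$, and let $h$ be the arrow between the two colimits induced by $\lambda$:
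\[
\begin{tikzcd}
& \dom u(t) \arrow{r}{\lambda_t} \arrow[rightarrowtail]{d}{c_t} \arrow[rightarrowtail]{dl}[swap]{u(t)} & \dom v(t) \arrow[rightarrowtail]{d}[swap]{d_t} \arrow[rightarrowtail]{dr}{v(t)} & \\
X & Z_1 \arrow{l}{f} \arrow[dashed]{r}[swap]{h} & Z_2 \arrow{r}[swap]{g} & Y
\end{tikzcd}
\]
Here $f$ and $g$ are pathwise embeddings, and $c\colon T\to\Path Z_1$ and $d\colon T\to\Path Z_2$ are isomorphisms. The maps $\Path f=u\circ c^{-1}$ and $\Path g=v\circ d^{-1}$ are p-morphisms, so $f$ and $g$ are open by Lemma~\ref{l:open}. Since $h\circ c_t$ factors through $d_t$, we have $\Path h(c(t))\leq d(t)$. Both sides have height $\htf(t)$, so they are equal. Thus $\Path h=d\circ c^{-1}$ is an isomorphism.

\ref{i:bisim} $\Rightarrow$ \ref{i:tree}
Take $T\coloneqq\Path Z_1$, $u\coloneqq\Path f$ and $v\coloneqq\Path g\circ\Path h$. These are p-morphisms by Lemma~\ref{l:open}, as $\Path h$ is an isomorphism. For $p\in T$ we have $\dom u(p)\cong\dom p$, because $f$ is a pathwise embedding, and the quotient part of $g\circ h\circ p$ gives an arrow $\dom p\to\dom v(p)$.
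\end{proof}

\begin{remark}
If $\Path X$ and $\Path Y$ are finite, then so is the tree of plays, and hence so are $\Path Z_1$ and $\Path Z_2$. This is the finiteness property on which the positivity theorem for finite Kripke models in \cite[\S9]{ALR} relies.
\end{remark}

\section{Positive and existential fragments}\label{s:logic}

\subsection{Logic fragments and game comonads}
Fix a finite relational vocabulary $\sigma$, and let $\Lg$ be one of the following logics:
\begin{itemize}
\item $\FO_k$, first-order logic with equality and quantifier rank at most $k$;
\item $\LL^k$, infinitary logic with equality in the variables $x_1,\dots,x_k$;
\item $\ML_k$, multimodal logic of modal depth at most $k$. In this case, the symbols in $\sigma$ are unary or binary, and structures have a distinguished point.
\end{itemize}
Empty conjunctions and disjunctions are allowed. The \emph{positive} fragment ${}^+\Lg$ omits negation. The \emph{existential} fragment $\exists\Lg$ omits universal quantifiers (or boxes), and negates only atoms. For a fragment $\Lg'$, we write $A\IMP_{\Lg'}B$ if every sentence of $\Lg'$ that holds in $A$ holds in $B$; modal formulas are evaluated at the distinguished points.

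Let $\A$ be the associated category of coalgebras: $\EM(\mathbb{E}_k^I)$, $\EM(\mathbb{P}_k^I)$ or $\EM(\mathbb{M}_k)$, respectively. In the first two cases, the vocabulary has an extra binary symbol $I$ which stands for equality. We use the standard description of these categories \cite{AS}. An object is a structure with a forest order (a disjoint union of trees) in which every related tuple lies on a chain, subject to the following conditions:
\begin{itemize}
\item for $\FO_k$: chains have at most $k$ elements;
\item for $\LL^k$: there is a pebbling function $\pi$ with values in $\{1,\dots,k\}$ such that, if $x<y$ occur together in a related tuple, then $\pi(x)\neq\pi(z)$ whenever $x<z\leq y$;
\item for $\ML_k$: the order is a tree whose elements have height at most $k$ and whose root is the distinguished point, and the binary relations partition the covering relation.
\end{itemize}
Morphisms are the homomorphisms that preserve order, heights and pebbling functions. Quotients are the surjective morphisms, and embeddings are the injective morphisms that reflect relations.

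A \emph{play} on a structure $A$ is a sequence $s=[(q_1,a_1),\dots,(q_n,a_n)]$, with $n\geq0$ and $a_i\in A$, whose \emph{labels} $q_i$ are as follows:
\begin{itemize}
\item for $\FO_k$: $n\leq k$ and $q_i=i$;
\item for $\LL^k$: $q_i\in\{1,\dots,k\}$;
\item for $\ML_k$: $n\leq k$ and $q_i$ is a binary symbol with $q_i^A(a_{i-1},a_i)$, where $a_0$ is the distinguished point.
\end{itemize}
We call $q_1\cdots q_n$ the \emph{word} of $s$, and write $s_i$ for the prefix of $s$ of length $i$. A \emph{$q$-successor} of $s$ is a play that extends $s$ by one entry, with label $q$. An index $j\in\{1,\dots,i\}$ is \emph{live at $i$} if $q_j$ does not occur among $q_{j+1},\dots,q_i$.

The co-free coalgebra $FA$ is ordered by prefix. For $\FO_k$ and $\LL^k$, it consists of the non-empty plays, with the last label as pebbling function in the second case. A tuple $(s_{j_1},\dots,s_{j_r})$ of prefixes of a play is in $R$ if the $j_l$ are all live at their maximum and $R^A(a_{j_1},\dots,a_{j_r})$, where $I^A$ is equality. For $\ML_k$, it consists of all plays: a binary symbol $q$ relates each play to its $q$-successors, and unary symbols are evaluated at the last element $a_n$.

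\begin{theorem}[{\cite[Theorems~5.3 and~4.1]{ALR}}]\label{t:logic}
In each of the three cases, and for all (pointed) structures $A$ and $B$:
\begin{enumerate}[label=(\arabic*)]
\item\label{i:pos} $A\IMP_{{}^+\Lg}B$ if, and only if, there is a positive bisimulation from $FA$ to $FB$.
\item\label{i:ex} $A\IMP_{\exists\Lg}B$ if, and only if, there is a pathwise embedding $FA\to FB$.
\end{enumerate}
\end{theorem}

We first check that Theorem~\ref{t:main} applies to $\A$, and then relate its item~\ref{i:tree} to formulas.

\subsection{Paths in coalgebras}

\begin{lemma}\label{l:concrete}
Each of the three categories satisfies \ref{A1}--\ref{A3}.
\end{lemma}

\begin{proof}
Up to equivalence, the embeddings into $X$ are the inclusions of down-closed induced substructures (non-empty ones, in the modal case). Hence paths are finite chains, and $\Path X$ consists of the sets $\down x$, together with $\varnothing$ in the first two cases. As $\Path f(\down x)=\down f(x)$, we obtain~\ref{A1} and~\ref{A2}.

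Let $D\colon T\to\A$ be a tree diagram. Rename each $x\in D(t)$ as $(r,\htf(x))$, where $r\leq t$ is least such that $x$ is in the image of $D(r)$. The arrows of $D$ then become inclusions of initial segments, and $D(s)\cap D(t)=D(s\wedge t)$. Let $Z$ be the union of the $D(t)$, with the unions of their orders, relations and pebbling functions. By the formula for intersections, each $D(t)$ is a down-closed induced substructure of $Z$. Thus $Z$ is an object of $\A$, and it is a colimit of $D$ because compatible morphisms out of the $D(t)$ glue uniquely. An arrow from a path to $Z$ either has empty image, and then factors through every $D(t)$, or has image $\down(r,i)$ for some $(r,i)$, and then factors through $D(t)$ exactly when $r\leq t$. This proves~\ref{A3}.
\end{proof}

The description of $\Path$ also shows that $\Path h$ is an isomorphism exactly when $h$ is bijective, which is the condition on $h$ in \cite[Definition~5.1]{ALR}.

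\begin{remark}
It matters here that Theorem~\ref{t:main} assumes only \ref{A1}--\ref{A3}. Firstly, $\EM(\mathbb{M}_k)$ need not satisfy the original connectedness axiom for arboreal categories \cite{JR}. Secondly, \ref{A3} can fail if the arrows of the diagram are not embeddings. Indeed, let $U,V$ be unary symbols, and map a point with no relations to a point satisfying only $U$ and to a point satisfying only $V$. The pushout is a point satisfying both, whose identity factors through none of the three.
\end{remark}

We identify $\Path(FA)$ with the tree of all plays on $A$, so that $\dom s$ is the chain of prefixes of $s$ lying in $FA$. Write $s\models\phi$ if $\phi$ holds in $A$ when each $x_q$ denotes the last element of $s$ with label $q$; in the modal case, if $\phi$ holds at $a_n$. The \emph{atoms} at $s$ are the atomic formulas in the variables assigned by $s$; in the modal case, the propositional variables.

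\begin{lemma}\label{l:atoms}
Let $s$ and $t$ be plays of length $n$ on $A$ and $B$, respectively. There is an arrow (respectively, an isomorphism) $\dom s\to\dom t$ if, and only if, $s$ and $t$ have the same word and, for $0\leq i\leq n$, every atom (respectively, every atom or negated atom) true at $s_i$ is true at $t_i$.
\end{lemma}

\begin{proof}
The only candidate is the map $s_i\mapsto t_i$. For $\FO_k$ the words always agree. In the other cases, they agree exactly when this map preserves the pebbling function ($\LL^k$) or the binary relations ($\ML_k$). The modal case follows at once.

In the first two cases, suppose the words agree. If $j_1,\dots,j_r$ are live at $i$, then
\[
R^{FA}(s_{j_1},\dots,s_{j_r})\ \Longleftrightarrow\ s_i\models R(x_{q_{j_1}},\dots,x_{q_{j_r}}),
\]
where $I$ is read as equality on the right, and likewise for $t$. Every related tuple in $\dom s$ or $\dom t$, and every atom at a prefix, occurs in such an equivalence. So the map preserves (reflects) relations exactly when atoms are preserved (reflected).
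\end{proof}

\subsection{Preservation of formulas}
What remains is the classical argument with distinguishing formulas (cf.\ \cite{HM}, and \cite{KdR} for modal logic without negation), which we run once for all three logics. For the word $w$ of a play, let $\Lg_w$ consist of the formulas of $\Lg$ whose free variables $x_q$ have $q$ in $w$ and, for $\FO_k$, whose rank is at most $k-|w|$. For $\ML_k$, let $\Lg_w\coloneqq\ML_{k-|w|}$. Write $\exists_q,\forall_q$ for $\exists x_q,\forall x_q$, or for $\Diamond_q,\Box_q$.

If $\psi\in\Lg_{wq}$, then $\exists_q\psi$ and $\forall_q\psi$ belong to $\Lg_w$. They hold at a play with word $w$ when $\psi$ holds at some, respectively all, of its $q$-successors. Every formula of $\Lg_w$ that starts with a quantifier or a modality has this form, after renaming bound variables in the case of $\FO_k$. We may also form conjunctions and disjunctions of arbitrary subsets of $\Lg_w$. Indeed, for $\FO_k$ and $\ML_k$ the set $\Lg_w$ is finite up to equivalence, so a finite subset will do.

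\begin{proof}[Proof of Theorem~\ref{t:logic}]
\ref{i:pos} By Lemma~\ref{l:concrete}, it is enough to show that $A\IMP_{{}^+\Lg}B$ is equivalent to item~\ref{i:tree} of Theorem~\ref{t:main}, with $X=FA$ and $Y=FB$.

Let $T,u,v$ be as in that item. By Lemma~\ref{l:atoms}, for each $z\in T$ the plays $u(z)$ and $v(z)$ have the same word $w$. We claim that
\begin{equation}\label{eq:pres}
u(z)\models\phi\ \Longrightarrow\ v(z)\models\phi
\end{equation}
for all positive $\phi\in\Lg_w$, and argue by induction on $\phi$, for all $z$ at once. Atoms are covered by Lemma~\ref{l:atoms}, and conjunctions and disjunctions are immediate. If $u(z)\models\exists_q\psi$, a witnessing successor has the form $u(z')$ with $z\cvr z'$, and then $v(z')$ is a $q$-successor of $v(z)$ satisfying $\psi$. If $u(z)\models\forall_q\psi$, each $q$-successor of $v(z)$ has the form $v(z')$ with $z\cvr z'$, and it satisfies $\psi$ because $u(z')$ does. At the root, \eqref{eq:pres} gives $A\IMP_{{}^+\Lg}B$.

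Conversely, assume $A\IMP_{{}^+\Lg}B$. Write $s\IMP t$ if $s$ and $t$ have the same word $w$ and every positive formula of $\Lg_w$ true at $s$ is true at $t$. Let $T$ be the set of pairs $(s,t)$ of plays of equal length, on $A$ and $B$ respectively, with $s_i\IMP t_i$ for all $i$. Ordered by prefix, $T$ is a tree whose root is the pair of empty plays. The projections $u,v$ are tree morphisms, and Lemma~\ref{l:atoms} provides the required arrows.

Let $(s,t)\in T$ and let $s'$ be a $q$-successor of $s$. Suppose that no $q$-successor $t'$ of $t$ satisfies $s'\IMP t'$. For each $t'$, choose a positive $\phi_{t'}\in\Lg_{wq}$ true at $s'$ and false at $t'$. Then $\exists_q\bigwedge_{t'}\phi_{t'}$ is true at $s$ and false at $t$, a contradiction. Hence $u$ is a p-morphism. Dually, if a $q$-successor $t'$ of $t$ has no match, choose for each $q$-successor $s'$ of $s$ a positive $\phi_{s'}\in\Lg_{wq}$ true at $s'$ and false at $t'$. Then $\forall_q\bigvee_{s'}\phi_{s'}$ is true at $s$ and false at $t$. Hence $v$ is a p-morphism.

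\ref{i:ex} Since related tuples lie on chains, a pathwise embedding $FA\to FB$ amounts to a tree morphism $v\colon\Path(FA)\to\Path(FB)$ with $\dom s\cong\dom v(s)$ for all $s$.

Given such a $v$, let $u$ be the identity of $\Path(FA)$. The induction above proves \eqref{eq:pres} for existential $\phi$: negated atoms are covered by Lemma~\ref{l:atoms}, and only the case of $\forall_q$ required $v$ to be a p-morphism.

Conversely, assume $A\IMP_{\exists\Lg}B$, and define $s\IMP t$ using existential formulas instead of positive ones. The argument with $\exists_q\bigwedge_{t'}\phi_{t'}$ shows that, if $s\IMP t$, every successor $s'$ of $s$ satisfies $s'\IMP t'$ for some successor $t'$ of $t$. By recursion on the length of $s$, we obtain a tree morphism $v$ with $s\IMP v(s)$ for all $s$. Then $\dom s\cong\dom v(s)$ by Lemma~\ref{l:atoms}.
\end{proof}

\end{document}
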